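\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\dv}{div}

\title[Density jumps in the Navier-Stokes-Korteweg system]
{Existence and non-uniqueness for the compressible Navier-Stokes-Korteweg
system with density jumps of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Navier-Stokes-Korteweg system with constant viscosity and
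capillarity when the initial density jumps between two positive values across
a smooth hypersurface. Such data are scaling critical and have infinite energy.
In every dimension, for every smooth pressure law and for jumps of any size, we
construct a local solution which is smooth and bounded away from vacuum for
positive times. Near the interface it follows a self-similar solution of the
one-dimensional Riemann problem, which we solve for all data. We also show that
uniqueness fails. When the viscosity is small compared with the capillarity,
there are jumps of small relative size which generate at least three such
solutions.
\end{abstract}
\maketitle

\section{Compressible Navier-Stokes-Korteweg system}

This paper is about the Cauchy problem
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)=\cL u+\dv K(\rho),\\
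&(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)
\end{aligned}\right.
\end{equation}
for a density $\rho>0$ and a velocity $u$ on the torus $\T^d$, $d\ge1$. Here
\[
\cL u=\mu\Delta u+(\mu+\lambda)\nabla\dv u,\qquad
K(\rho)=\tfrac\kappa2(\Delta\rho^2-|\nabla\rho|^2)\,\mathrm{Id}
-\kappa\nabla\rho\otimes\nabla\rho,
\]
so that $\dv K(\rho)=\kappa\rho\nabla\Delta\rho$. The constants $\mu$,
$\nu:=2\mu+\lambda$ and $\kappa$ are positive. The pressure
$P\in C^\infty((0,\infty))$ need not be monotone.

The system goes back to van der Waals and Korteweg, and its modern form is due
to Dunn and Serrin \cite{DS}. It models a liquid in contact with its vapor. The
simplest initial state of this kind is a drop: the density has one value inside
a domain and another, typically very different, value outside. Does
\eqref{NSK} have a solution with such data, and is it unique?

Smooth solutions were constructed by Hattori and Li \cite{HL}. Danchin and
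Desjardins \cite{DD} proved well-posedness in critical Besov spaces; see
\cite{CDX,CK} for the $L^p$ theory and for zero sound speed. In these results
the density is continuous. The same is true of the one-dimensional finite
energy theory \cite{GL}, and of the recent global strong solutions for large
data with quantum coefficients \cite{HMZ}. Haspot \cite{H1,H2,H3} studied the
problem of strong solutions with a jump across a hypersurface, and obtained
them under smallness conditions or for special density-dependent coefficients.
In one dimension, Burtea and Haspot \cite{BH} treat large discontinuous
densities when the capillarity is a small enough multiple of
$\mu(\rho)^2/\rho^3$; see also \cite{CH}. That relation excludes constant
coefficients. To our knowledge, no existence result is available for
\eqref{NSK} with large jumps, even when $d=1$.

The difficulty comes from scaling. Up to the pressure, \eqref{NSK} is invariant
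under
\[
(\rho,u)(t,x)\mapsto(\rho,\,cu)(c^2t,cx),\qquad c>0.
\]
A flat jump is invariant too, so taking a short time does not make it small.
Its capillary energy is infinite. Moreover, the capillary waves make the
solution oscillate, and no maximum principle is available at large densities.

We resolve the jump by a forward self-similar profile. As in the work of Jia
and \v Sver\'ak \cite{JS1} on the incompressible Navier-Stokes equations, the
profile is obtained by degree theory, and the main task is an a priori bound.
The same authors proposed that multiple profiles should cause non-uniqueness
\cite{JS2}; see \cite{HWY} for a computer-assisted proof in the incompressible
case, and \cite{CP} for a different mechanism with critical data. For
\eqref{NSK} we find multiple profiles by a direct calculation.

\subsection{Notations and function spaces}
Let $\Gamma\subset\T^d$ be a smooth compact hypersurface which separates two
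open sets $\Omega_\pm$. We write $s$ for the signed distance to $\Gamma$,
positive in $\Omega_+$, and $n=\nabla s$. Points near $\Gamma$ are written
$x=\theta+sn(\theta)$ with $\theta\in\Gamma$.

We denote by $\cG$ the class of smooth functions of
$(\theta,y)\in\Gamma\times\R$ all of whose derivatives are $O(e^{-\delta y^2})$
for some $\delta>0$. Polynomials in a variable $\ell$ with coefficients in
$\cG$ form the class $\cG[\ell]$. For $0<t\le1$ we put
\[
|f|_k^2=\sum_{|\alpha|\le k}t^{|\alpha|}\|\partial^\alpha f\|_{L^2(\T^d)}^2,
\qquad Y_k(r,v)^2=|r|_{k+1}^2+t|v|_k^2 .
\]
After rescaling $x$ by $\sqrt t$, the Sobolev inequalities give, for $k>d/2$,
\begin{equation}\label{sob}
\|f\|_{L^\infty}\le Ct^{-d/4}|f|_k,\qquad |fg|_k\le Ct^{-d/4}|f|_k|g|_k .
\end{equation}
The letters $c$ and $C$ stand for positive constants which may change from line
to line.

\subsection{Self-similar formulation and main results}
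For $d=1$ and constant $P$, the pair $\rho=R(y)$, $u=t^{-1/2}V(y)$ with
$y=x/\sqrt t$ solves the equations if and only if
\begin{equation}\label{prof}
\big(V-\tfrac y2\big)R'+RV'=0,\qquad
R\Big(\big(V-\tfrac y2\big)V'-\tfrac V2\Big)=\nu V''+\kappa RR'''.
\end{equation}

\begin{definition}
A \emph{profile} with data $(\rho_-,\rho_+,\cM)\in(0,\infty)^2\times\R$ is a
smooth solution of \eqref{prof} on $\R$ such that $R>0$, $\int RV\,dy=\cM$, and
$R-\rho_\pm$ and $V$ are $O(e^{-\delta y^2})$ with all derivatives as
$y\to\pm\infty$, for some $\delta>0$.
\end{definition}

The corresponding initial density is the step from $\rho_-$ to $\rho_+$, and
the initial momentum is $\cM$ times the Dirac mass at the origin.

\subsubsection{Existence}
\begin{thm}\label{t:prof}
For all $\rho_\pm>0$ and $\cM\in\R$ there is a profile with data
$(\rho_-,\rho_+,\cM)$.
\end{thm}

\begin{thm}\label{t:patch}
Let $d\ge1$ and $\rho_\pm>0$. Suppose that $(\rho_0,u_0)=(\rho_0^\pm,u_0^\pm)$
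in $\Omega_\pm$, where $\rho_0^\pm>0$ and $u_0^\pm$ are smooth on $\T^d$ and
$\rho_0^\pm=\rho_\pm$ on $\Gamma$. Then there are $T>0$ and a solution of
\eqref{NSK} in the sense of distributions, smooth on $(0,T]\times\T^d$, with
\begin{equation}\label{bounds}
C^{-1}\le\rho\le C,\qquad
|u|+|\nabla\rho|\le C\big(1+t^{-1/2}e^{-\delta s^2/t}\big).
\end{equation}
As $t\to0$, $\rho\to\rho_0$ in $L^p$ for every $p<\infty$, and
$\rho u\to\rho_0u_0$ weakly as measures. More precisely, for each profile
$(R,V)$ with data $(\rho_-,\rho_+,0)$ there is such a solution with
\begin{equation}\label{blow}
(\rho,\sqrt t\,u)\big(t,\theta+\sqrt t\,y\,n(\theta)\big)\to
\big(R(y),V(y)n(\theta)\big)\qquad(t\to0),
\end{equation}
uniformly for $\theta\in\Gamma$ and bounded $y$.
\end{thm}

\begin{rem}
The theorem covers every patch
$\rho_0=\rho_-1_{\Omega_-}+\rho_+1_{\Omega_+}$, and $u_0$ may jump in any
direction. We do assume that the two traces of $\rho_0$ are constant along
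$\Gamma$. For varying traces our method would need a smooth family of profiles,
which Theorem \ref{t:prof} does not provide.
\end{rem}

\subsubsection{Non-uniqueness}
At a reference density $\rho_*$, the ratio of viscosity to capillarity is
\[
\gamma=\frac{\nu}{\sqrt{\kappa\rho_*^3}} .
\]

\begin{thm}\label{t:nonuniq}
Let $0<j<\sqrt{2\pi/5}$. There is $\gamma_0>0$, depending only on $j$, such
that for $\gamma<\gamma_0$ and
\[
\rho_\pm=\rho_*\Big(1\pm\frac{j}{\sqrt{\log(1/\gamma)}}\Big)
\]
there are at least three profiles with data $(\rho_-,\rho_+,0)$. Two of them
satisfy $\sup|R/\rho_*-1|\le C(j)/\sqrt{\log(1/\gamma)}$. Consequently, all
data as in Theorem \ref{t:patch} with these traces generate at least three
solutions with the properties stated there.
\end{thm}

\begin{rem}
For any given $\nu$ and $\kappa$, the theorem applies when $\rho_*$ is large.
The solutions satisfy the energy equality on every interval $[t,T]$, $t>0$.
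By \eqref{bounds}, $(\rho,\rho u)(t)$ is bounded in $W^{1,1}\times L^1$. So each
of them is the limit of its time translates, which are smooth solutions whose
data converge to $(\rho_0,\rho_0u_0)$ and stay bounded in this space.
\end{rem}

Section 2 contains two linear estimates. Theorems \ref{t:prof} and
\ref{t:patch} are proved in Section 3, and Theorem \ref{t:nonuniq} in Section
4. The Appendix records three standard tools.

\section{Linearized problem}

Viscosity acts only on the velocity, but the capillary coupling makes the
density parabolic as well. To see this, one adds a small multiple of
$v\cdot\nabla r$ to the energy. For constant coefficients this is the Lyapunov
functional used in \cite{DD} and \cite[Section 2]{CK}. We need two versions with
variable coefficients.

\subsection{Energy estimate with singular coefficients}
\begin{lem}\label{l:en}
Let $k\ge1$ and $T\le1$. Let $b$ be smooth on $(0,T]\times\T^d$, with
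$b\ge K^{-1}$ and
$t|\partial_tb|+\sum_{|\alpha|\le k+1}t^{|\alpha|/2}|\partial^\alpha b|\le K$.
There is a quadratic functional $\cE$, with $cY_k^2\le\cE\le CY_k^2$, such that
smooth solutions of
\begin{equation}\label{lin}
\partial_tr+b\dv v=f,\qquad \partial_tv-b^{-1}\cL v-\kappa\nabla\Delta r=g
\end{equation}
satisfy
\[
t\cE'+cY_{k+1}^2\le C\big(Y_k^2+t^2|f|_k^2+t^3|g|_{k-1}^2\big).
\]
The constants depend only on $K,k,d,\mu,\lambda,\kappa$.
\end{lem}

\begin{proof}
Let $e(r,v)=\int(b|v|^2+\kappa|\nabla r|^2+2\eta\,v\cdot\nabla r)$, and let
$\|\cdot\|$ be the $L^2$ norm. Integration by parts gives
\begin{align*}
\tfrac12e'=\int\Big[&v\cdot\cL v-\eta\kappa|\Delta r|^2+\eta b(\dv v)^2
+\eta b^{-1}\cL v\cdot\nabla r\\
&+\tfrac12\partial_tb\,|v|^2-\kappa\Delta r\,v\cdot\nabla b
+(bv+\eta\nabla r)\cdot g-(\kappa\Delta r+\eta\dv v)f\Big].
\end{align*}
We have $\int v\cdot\cL v\le-\min(\mu,\nu)\|\nabla v\|^2$ and
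$|\int b^{-1}\cL v\cdot\nabla r|\le
C\|\nabla v\|(\|\nabla^2r\|+t^{-1/2}\|\nabla r\|)$. So for a small fixed
$\eta>0$, $e$ is equivalent to $\|(v,\nabla r)\|^2$ and
\begin{equation}\label{e0}
e'+c\|(\nabla v,\nabla^2r)\|^2\le\frac Ct\|(v,\nabla r)\|^2+C\|f\|^2
+2\int(bv+\eta\nabla r)\cdot g .
\end{equation}
Set $\cE=\|r\|^2+\sum_{|\alpha|\le k}t^{|\alpha|+1}
e(\partial^\alpha r,\partial^\alpha v)$. The first equation gives
$t\frac d{dt}\|r\|^2\le C(Y_k^2+t^2\|f\|^2)$. We apply \eqref{e0} to
$\partial^\alpha(r,v)$ and multiply by $t^{|\alpha|+2}$. The commutators satisfy
\[
t^{\frac{|\alpha|+2}2}\|[\partial^\alpha,b]\dv v\|\le CY_k,\qquad
t^{\frac{|\alpha|+3}2}\|[\partial^\alpha,b^{-1}]\cL v\|\le CY_{k+1},
\]
so they contribute at most $CY_kY_{k+1}$. After one integration by parts when
$\alpha\ne0$, the term with $\partial^\alpha g$ contributes at most
$Ct^{3/2}|g|_{k-1}Y_{k+1}$. Young's inequality concludes the proof.
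\end{proof}

\subsection{Linearization around a profile}
Given a profile, we introduce operators for the normal and the tangential
motion:
\begin{gather*}
\cB\binom rv=\binom{-\frac y2r'+(Rv+Vr)'}
{-\frac y2v'-\frac v2+(Vv)'-\frac\nu Rv''+\frac{\nu V''}{R^2}r-\kappa r'''},\\
\cB_{\rm tan}w=-\tfrac y2w'-\tfrac w2+Vw'-\tfrac\mu Rw''.
\end{gather*}
We know nothing about the location of their spectrum. Polynomials in $\ell$,
which will stand for $\log t$, take care of possible resonances.

\begin{lem}\label{l:inner}
For $\beta\in\R$ and $F\in\cG[\ell]$, the equation
$(\partial_\ell+\beta+\cB)W=F$ has a solution $W\in\cG[\ell]$. The same holds
for $\cB_{\rm tan}$.
\end{lem}

\begin{proof}
Let $\varphi=e^{\delta y^2}$, with $\delta>0$ small. Let $H$ be the space of
$W=(r,v)$ with $r,r',v\in L^2(\varphi\,dy)$, with the scalar product
\[
\langle W,\tilde W\rangle=\int\big(Rv\tilde v+\kappa r'\tilde r'
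+\eta(v\tilde r'+r'\tilde v)+r\tilde r\big)\varphi\,dy ,
\]
where $\eta>0$ is small. Let $\cV$ be the subspace on which
$D(W)=\|(r'',v')\|_{L^2(\varphi)}$ is finite. We write $\|yW\|$ for the
$L^2(\varphi)$ norm of $y(r,r',v)$. Expanding
$\int(\psi'+\delta y\psi)^2\varphi\ge0$ gives
$\delta^2\int y^2\psi^2\varphi\le\int\psi'^2\varphi$. Hence
$\|yW\|\le C_\delta\|W\|_\cV$, and $\cV\subset H$ is compact. After one
integration by parts in the terms containing $r'''$ or $v''$, the form
$\langle\cB W,\tilde W\rangle$ is bounded on $\cV\times\cV$.

Consider $\langle\cB W,W\rangle$. The part
$(Rv',-\frac\nu Rv''-\kappa r''')$ of $\cB$ yields
\[
\int\Big((\nu-\eta R)v'^2+\frac{\eta\nu}Rv'r''+\eta\kappa r''^2\Big)\varphi
\ge cD(W)^2,
\]
up to an error $CD(W)(\delta\|yW\|+\|W\|_H)$. Since $yR'$ is bounded, the drift
$-\frac y2\partial_y$ yields at least $c\delta\|yW\|^2-C\|W\|_H^2$. The other
terms are bounded by $C\|W\|_H(\|W\|_H+D(W))$. These constants do not depend on
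$\delta\le1$. For small $\delta$ we thus have
$\langle\cB W,W\rangle\ge c\|W\|_\cV^2-C\|W\|_H^2$. By the Lax-Milgram theorem,
the operator defined by this form has compact resolvent in $H$.

This operator is the differential operator $\cB$. Indeed, let $(f,g)$ be the
difference of the two, applied to an element of the domain. Then
$f\in L^2(\varphi)$, $Rg+\eta f'=0$ and
$((\kappa-\eta^2/R)\varphi f')'=\varphi f$. Testing with cut-offs of $f$ gives
$f=0$, hence $g=0$.

By the Riesz-Schauder theory, $H=H_0\oplus H_1$, where $A=\beta+\cB$ is
nilpotent on the finite-dimensional space $H_0$ and invertible on $H_1$. Take
$\delta$ so small that the coefficients of $F$ and their $\theta$-derivatives
lie in $H$. Split $F=F^0+F^1$ accordingly and put
\[
W=\int_0^\ell e^{(\ell'-\ell)A}F^0(\ell')\,d\ell'
+\sum_{i\ge0}(-1)^iA^{-i-1}\partial_\ell^iF^1 .
\]
This is a polynomial in $\ell$ and solves the equation. Its coefficients $W_i$
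are smooth functions of $\theta$ with values in $\cV$, and
$AW_i=F_i-(i+1)W_{i+1}$. The first of these two equations can be solved for
$v'$, and then the second for $r'''$, with coefficients of polynomial growth.
By downward induction on $i$, all derivatives of $W_i$ lie in
$L^2(e^{\delta y^2/2})$. So $W\in\cG[\ell]$. For $\cB_{\rm tan}$ the same proof
applies with the scalar product $\int Rw\tilde w\varphi$.
\end{proof}

\section{Nonlinear problem}

\subsection{Reduction to a damped oscillator}
The substitution $R=\rho_*\tilde R(y/c)$, $V=c\tilde V(y/c)$, with
$c^4=\kappa\rho_*$, reduces \eqref{prof} to the case $\kappa=1$, $\nu=\gamma$.
We pass to the mass variable $\xi$. As in \cite{BDD}, the velocity is paired
with a weighted density gradient $q$. Consider
\begin{equation}\label{osc}
\sigma'=\tfrac32q,\qquad U'=\omega q,\qquad
q'=-\omega\Big(U+\frac{\gamma q}\sigma\Big),\qquad
\omega=\tfrac12\xi\sigma^{-5/3},
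\end{equation}
with $\sigma>0$, and set
\[
\varrho=\sigma^{2/3},\qquad \tau=1/\varrho,\qquad a=\sqrt{U^2+q^2},\qquad
X=\xi\tau+2U .
\]
Then $\varrho'=\varrho^{-1/2}q$, $2U'=-\xi\tau'$, and
\begin{equation}\label{ids}
(a^2)'=-\frac{2\gamma\omega q^2}{\sigma},\qquad X'=\tau,\qquad
\Big(\frac X\xi\Big)'=-\frac{2U}{\xi^2}.
\end{equation}

\begin{lem}\label{l:ivp}
Let $0<\gamma\le1$. For any data at a point $\xi_1\ge0$, the solution of
\eqref{osc} exists on $[\xi_1,\infty)$, and $a$ is non-increasing. The limit
$\sigma_\infty$ of $\sigma$ exists in $(0,\infty)$, and $\sigma-\sigma_\infty$,
$U$ and $q$ have Gaussian decay. With $\tau_\infty=\sigma_\infty^{-2/3}$,
\begin{equation}\label{F1}
|\tau(\xi)-\tau_\infty|\le4a(\xi)/\xi .
\end{equation}
The quantities $\sigma_\infty$, $\int_{\xi_1}^\infty U$ and
$\int_{\xi_1}^\infty a$ depend continuously on $\xi_1$ and the data.
\end{lem}

\begin{proof}
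By \eqref{ids}, $a$ is non-increasing, so $\sigma$ grows at most linearly. The
last identity in \eqref{ids} gives $|\tau(\xi')-\tau(\xi)|\le4a(\xi)/\xi$ for
$\xi'>\xi>0$. So $\sigma$ stays away from zero, the solution is global, $\tau$
has a limit, and \eqref{F1} holds. If $\tau_\infty$ were zero, \eqref{F1} would
give $\sigma\ge c\xi^{3/2}$, contradicting the linear growth. By \eqref{F1},
$\tau_\infty$ is continuous in the data.

As long as $\sigma$ lies in a fixed compact subset of $(0,\infty)$, we have, for
a small $\eta>0$ independent of $\gamma$,
\begin{equation}\label{lyap}
(a^2+\eta\gamma Uq)'=-\gamma\omega\Big(\frac{2q^2}\sigma+\eta U^2-\eta q^2
+\frac{\eta\gamma Uq}\sigma\Big)\le-c\gamma\xi a^2 .
\end{equation}
This gives Gaussian decay, locally uniformly in the data, and the remaining
claims follow.
\end{proof}

System \eqref{osc} is invariant under
$(\sigma,U,q)(\xi)\mapsto(\sigma,-U,-q)(-\xi)$. So data $\sigma(0)=\sigma_0$,
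$(U,q)(0)=z\in\R^2$ define a solution on $\R$. It is made of the two half-line
solutions with data $(\sigma_0,\pm z)$. Let $\varrho_\pm$ be their limiting
densities and $I_\pm$ their integrals $\int_0^\infty U$.

The map $X$ is a diffeomorphism of $\R$. Define $R(X)=\varrho$ and $V(X)=U$.
Then $\partial_y=\varrho\,\partial_\xi$ and $V-y/2=-\xi\tau/2$. The first
equation in \eqref{prof} becomes $2U'=-\xi\tau'$. The left side of the second is
$\partial_y(-\xi U/2)$, and its right side is the $y$-derivative of
\[
\gamma V_y+RR_{yy}-\tfrac12R_y^2=\frac{\gamma\xi q}{2\sigma}+\varrho^{5/2}q'
=-\frac{\xi U}2 .
\]
Thus $(R,V)$ is a profile, and its data are
\[
\Phi_\gamma(\sigma_0,z):=(\varrho_-,\varrho_+,I_+-I_-).
\]
The point $\xi=0$ corresponds to the only zero of $2V-y$. Hence different
$(\sigma_0,z)$ give different profiles. Theorem \ref{t:prof} is a consequence of
the next result.

\begin{prop}\label{p:proper}
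The continuous map $\Phi_\gamma:(0,\infty)\times\R^2\to(0,\infty)^2\times\R$ is
proper and has odd degree. In particular it is onto.
\end{prop}

\subsection{A priori bounds}
The scaling $\sigma=\gamma\tilde\sigma$, $\xi=\gamma^{5/6}\tilde\xi$,
$(U,q)=\gamma^{1/6}(\tilde U,\tilde q)$ reduces Proposition \ref{p:proper} to
$\gamma=1$, which we assume in this subsection. We consider solutions on
$[0,\infty)$ with $\Lambda^{-1}\le\sigma_\infty\le\Lambda$, and all constants
may depend on $\Lambda$. By \eqref{F1}, $\tau\ge\tau_\infty/2$ beyond the point
$\xi+8a(\xi)/\tau_\infty$. Since $|\sigma'|\le\frac32a$, it follows that
\begin{equation}\label{F2}
\sigma(\xi)\le C\big(1+a(\xi)^2\big).
\end{equation}
We shall also use $Z=U+\sigma q$, which satisfies
\begin{equation}\label{Z}
Z'=\tfrac32q^2-\tfrac12\xi\tau U=\tfrac32q^2+U^2-\tfrac12XU .
\end{equation}

The first lemma says that a density which rises too steeply cannot come back.

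\begin{lem}\label{l:A}
If $q(\xi_1)\ge a(\xi_1)/2$ and $\sigma(\xi_1)\ge\delta>0$, then
$a(\xi_1)\le C_\delta(1+\xi_1\tau(\xi_1))$.
\end{lem}

\begin{proof}
Write $a_1=a(\xi_1)$, and let $\xi_2=\xi_1+16a_1/\tau_\infty$. As long as
$q\ge a_1/4$ on $[\xi_1,\xi]\subset[\xi_1,\xi_2]$, we have
$\sigma(\xi)\ge\sigma(\xi_1)+\frac38a_1(\xi-\xi_1)$ and
$|q'|\le C_\delta a_1\omega$. Therefore
\[
\int_{\xi_1}^\xi\omega\le\frac{C\xi_1\tau(\xi_1)}{a_1}+Ca_1^{-4/3}.
\]
If $a_1/(1+\xi_1\tau(\xi_1))$ is large, this is small, and $q\ge a_1/4$ persists
up to $\xi_2$. Then $\sigma(\xi_2)\ge ca_1^2$, and \eqref{F1} gives
$\tau_\infty\le Ca_1^{-4/3}+\tau_\infty/4$. This is impossible for large $a_1$.
\end{proof}

Next suppose that $U(0)<0$. Let $\xi_U\in(0,\infty]$ be the first zero of $U$,
and let $\xi_X$ be the zero of $X$. Note that $0<\xi_X<\xi_U$.

\begin{lem}\label{l:B}
There is $M_0\ge1$, depending only on $\Lambda$, such that the following hold
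for $M\ge M_0$.
\begin{enumerate}
\item For some $\xi_m\in[0,\xi_U]$, we have $q<0$ on $(0,\xi_m)$, while $q>0$
and $\sigma\le M_0$ on $(\xi_m,\xi_U)$. If $\xi_U<\infty$, then
$q(\xi_U)=a(\xi_U)>0$.
\item The set $\{\xi\in[0,\xi_X]:\sigma(\xi)\le M\}$ has measure at most $C_M$.
\item If $\xi_X+1\le\xi_U$ and $\sigma(0)\le M$, then $a(\xi_X+1)\le C_M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On $(0,\xi_U)$, $q\le0$ implies $q'>0$, and this gives $\xi_m$. If
$\xi_U=\infty$, then $\sigma\le\sigma_\infty$ after $\xi_m$. Otherwise
$U'(\xi_U)\ge0$, so $q(\xi_U)=a(\xi_U)$, which is positive by uniqueness. It
remains to bound $\sigma(\xi_U)$, and we may assume $\sigma(\xi_U)\ge1$. Lemma
\ref{l:A} and \eqref{F1} give, at $\xi_U$,
\[
\xi_U(\tau_\infty-\tau)\le4a\le C(1+\xi_U\tau).
\]
So either $\tau(\xi_U)\ge c$, or $\xi_U$ and $a(\xi_U)$ are bounded and
\eqref{F2} applies.

(2) By (1) the set is an interval. On it, $\tau\ge M^{-2/3}$ and
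$U\le-\xi\tau/2$. The function $\hat Z=Z-X/2=\sigma q-\xi\tau/2$ satisfies, for
$\xi\ge2M^{1/3}$,
\[
\hat Z'\ge\tfrac32q^2+\tfrac14\xi^2\tau^2-\tfrac12\tau
\ge\tfrac32q^2+\tfrac18\xi^2\tau^2\ge c_M(1+\hat Z^2).
\]
We conclude by Lemma \ref{l:ric}.

(3) On $[\xi_X,\xi_X+1]$ we have $XU\le0$ and $\sigma\le M$. By \eqref{Z},
\[
Z'\ge a^2\ge\tfrac12a(\xi_X+1)^2+\frac{Z^2}{2(1+M^2)},
\]
and Lemma \ref{l:ric} applies again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:proper}]
Assume that both half-line solutions with data $(\sigma_0,\pm z)$ have
$\sigma_\infty\in[\Lambda^{-1},\Lambda]$. We show that $(\sigma_0,z)$ is bounded
if $\sigma_0\ge\delta$, and that $|I_+-I_-|\to\infty$ as $\sigma_0\to0$.

\smallskip\noindent\textbf{Step 1: Bounds when $\sigma_0\ge\delta$.}
Let $A=|z|$. We may assume $A\ge1$. If $|q(0)|\ge A/2$, Lemma \ref{l:A} applies
at $\xi_1=0$ to one of the two solutions and gives $A\le C_\delta$. Otherwise
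one of them has $U(0)\le-A/2$, and we work with that one.

On $[0,\xi_m]$ the function $\sigma$ decreases, and
\[
q'\ge\frac{\omega|q|}{\sigma}=\frac\xi5(\sigma^{-5/3})' .
\]
For $\xi\le\xi_\delta:=\delta/(3A)$ we have $\sigma\ge\delta/2$. Integrating
from $\xi_\delta$ gives $\sigma^{-5/3}\le(\delta/2)^{-5/3}+5A/\xi_\delta$ on
$[0,\xi_m]$. Hence $\tau\le C_\delta A^{4/5}$ on $[0,\xi_U)$.

Choose $M\ge M_0$, depending only on $\Lambda$, with
$M^{-2/3}\le\tau_\infty/16$. By \eqref{F1}, $\sigma>M$ can occur only for
$\xi\le8A/\tau_\infty$. With Lemma \ref{l:B}(2) we obtain
\[
A\le-X(0)=\int_0^{\xi_X}\tau\le\frac A2+C_\delta A^{4/5}.
\]
So $A\le C_\delta$, and $\sigma_0\le C_\delta$ by \eqref{F2}.

\smallskip\noindent\textbf{Step 2: The two sides of a near vacuum.}
Let $\sigma_0<\sigma_c:=1/(4\Lambda)$ and $\tau_c=\sigma_c^{-2/3}$. For each of
the two solutions, let $\xi_1$ be the first point where $\sigma=\sigma_c$. Then
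$q(\xi_1)\ge0$. On $[0,\xi_1]$ the oscillator is overdamped. Define
$p(\sigma)\in(0,1)$ by $p+1/p=1/\sigma$, so that $p_\sigma>0$ and $p\le2\sigma$.
The functions
\[
Z_-=U+pq,\qquad Z_+=U+q/p
\]
are analogues of the two effective velocities of \cite{BH}. They satisfy
\[
Z_-'=-\omega pZ_-+\tfrac32p_\sigma q^2,\qquad
Z_+'=-\frac\omega pZ_+-\frac{3p_\sigma}{2p^2}q^2 .
\]
So each of the inequalities $Z_-\ge0$, $Z_->0$ and $Z_+\le0$ propagates along
$[0,\xi_1]$. We cannot have $Z_-(0)\ge0\ge Z_+(0)$, since then $q\le0$ on
$[0,\xi_1]$ and $\sigma$ could not reach $\sigma_c$. One of the two solutions
has $Z_+(0)\le0$, and therefore $Z_-(0)<0$. We call it the \emph{expanding
side}. The other one has $Z_-(0)>0$, and we call it the \emph{compressed side}.

\smallskip\noindent\textbf{Step 3: The expanding side.}
Here $U\le-q/p$ on $[0,\xi_1]$. In particular $U(\xi_1)<0$, because $a$ does not
vanish. We claim that $U<0$ on $[0,\xi_1]$. If not, let $\xi_0<\xi_1$ be its last
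zero. By \eqref{ids}, $X/\xi$ increases on $(\xi_0,\xi_1]$. Its limit at $\xi_0$
is $\tau(\xi_0)>\tau_c$; for $\xi_0=0$ this uses $U'(0)=0$. But its value at
$\xi_1$ is less than $\tau_c$. This contradiction proves the claim. Moreover,
\begin{equation}\label{logE}
\int_0^{\xi_1}U\le-\frac23\int_{\sigma_0}^{\sigma_c}\frac{d\sigma}{p(\sigma)}
\le-\frac13\log\frac{\sigma_c}{\sigma_0}.
\end{equation}

By Lemma \ref{l:B}, $\sigma\le M_0$ on $[0,\xi_U)$, and
$\xi_2:=\min(\xi_U,\xi_X+1)\le C$. If $\xi_2=\xi_X+1$, then $a(\xi_2)\le C$ by
Lemma \ref{l:B}(3), and $\tau(\xi_2)\le C$ by \eqref{F1}. If $\xi_2=\xi_U$, then
$\sigma(\xi_2)\ge\sigma_c$ because $\xi_m\le\xi_1<\xi_U$, and $a(\xi_2)\le C$ by
Lemma \ref{l:A}. In both cases $\xi_2$ and the data at $\xi_2$ lie in a fixed
compact set. Lemma \ref{l:ivp} then gives $\int_{\xi_2}^\infty a\le C$. Since
$U<0$ on $[\xi_1,\xi_U)$, we conclude from \eqref{logE} that
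\begin{equation}\label{IE}
\int_0^\infty U\le\tfrac13\log\sigma_0+C .
\end{equation}

\smallskip\noindent\textbf{Step 4: The compressed side.}
By Step 3 we have $U(0)>0$ on this side. At a first zero of $U$ in $(0,\xi_1]$,
the inequality $Z_->0$ would give $U'>0$, which is absurd. So $U>0$ on
$[0,\xi_1]$. Let $X_1=X(\xi_1)$ and $a_1=a(\xi_1)$. Then $X_1\ge\xi_1\tau_c$ and
$X_1\ge2U(\xi_1)$. Either $q(\xi_1)\ge a_1/2$ and Lemma \ref{l:A} applies, or
$a_1\le2U(\xi_1)$. Thus $a_1\le C(1+X_1)$.

If $X_1\le1$, the data at $\xi_1$ lie in a fixed compact set, and
$\int_{\xi_1}^\infty a\le C$. Suppose $X_1>1$. By \eqref{Z}, $U\ge-2Z'/X$ on
$[\xi_1,\infty)$. Also $Z(\xi_1)\ge0$ and $Z\tau=U\tau+(\varrho^2/2)'$. Two
integrations by parts, using $X'=\tau$, give
\[
\frac12\int_{\xi_1}^\infty U\ge-\int_{\xi_1}^\infty\frac{Z\tau}{X^2}
\ge-\frac{a_1}{X_1}-\int_{\xi_1}^\infty\frac\varrho{X^3}\,d\xi .
\]
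On $[\xi_1,\xi_1+8a_1/\tau_\infty]$, which has length at most $CX_1$, we have
$\varrho\le CX_1^{4/3}$ by \eqref{F2}. Beyond this interval $\varrho\le C$, and
$\varrho\,d\xi=\varrho^2dX$. So the last integral is bounded. In all cases,
\begin{equation}\label{IC}
\int_0^\infty U\ge-C .
\end{equation}

\smallskip\noindent\textbf{Conclusion.}
By \eqref{IE} and \eqref{IC}, $|I_+-I_-|\ge\frac13\log(1/\sigma_0)-C$. Together
with Step 1, this shows that $\Phi_1$ is proper. Its degree is therefore the
same at all points of the target, and we compute it at $(1,1,0)$. The function
$\varrho_++\varrho_--2$ is even in $z$ and equals $2(\sigma_0^{2/3}-1)$ for
$z=0$. The functions $\varrho_+-\varrho_-$ and $I_+-I_-$ are odd in $z$. By
Lemma \ref{l:deg}, the degree is odd.
\end{proof}

\subsection{Approximate solutions}
We return to the original variables and to the setting of Theorem
\ref{t:patch}. Fix a profile with data $(\rho_-,\rho_+,0)$. We follow the usual
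scheme for viscous layers, an expansion to high order and then an energy
estimate; see for instance \cite{GG}. With $h'=P'/\rho$, the equations read
$E_1=E_2=0$, where
\[
E_1=\partial_t\rho+\dv(\rho u),\qquad
E_2=\partial_tu+u\cdot\nabla u-\rho^{-1}\cL u-\kappa\nabla\Delta\rho
+\nabla h(\rho).
\]

Let $(\rho^\pm,u^\pm)$ be the smooth local solutions with data
$(\rho_0^\pm,u_0^\pm)$, given by Lemma \ref{l:loc}. Take smooth functions
$H_\pm(y)\ge0$ with $H_++H_-=1$ and $H_\pm=1$ for $\pm y\ge1$. Take a cut-off
$\chi(s)$, equal to $1$ near $\Gamma$ and supported in a tubular neighborhood.
With $\ep=\sqrt t$, $y=s/\ep$ and $\ell=\log t$, we set
\begin{equation}\label{ans}
\begin{aligned}
\bar\rho&=\sum_\pm H_\pm\rho^\pm+\chi\Big(R-\sum_\pm H_\pm\rho_\pm
+\sum_{i=1}^N\ep^ir_i\Big),\\
\ep\bar u&=\ep\sum_\pm H_\pm u^\pm+\chi\Big(Vn+\sum_{i=1}^N\ep^iv_i\Big),
\end{aligned}
\end{equation}
where $r_i,v_i\in\cG[\ell]$. Fix an integer $k>d/2+4$.

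\begin{lem}\label{l:app}
For every $N$ one can choose $r_i,v_i$ and $T_N>0$ such that, on $(0,T_N]$,
\begin{gather}
t|E_1(\bar\rho,\bar u)|_k+t^{3/2}|E_2(\bar\rho,\bar u)|_k\le C_Nt^{N/2},
\label{res}\\
\bar\rho\ge K^{-1},\qquad t|\partial_t\bar\rho|
+\sum_{|\alpha|\le k+1}t^{|\alpha|/2}
|\partial^\alpha(\bar\rho,\sqrt t\,\bar u)|\le K,\label{K}
\end{gather}
where $K$ does not depend on $N$.
\end{lem}

\begin{proof}
Since $\rho^\pm-\rho_\pm=O(|s|+t)$, we have $\bar\rho=R(y)+o(1)$ for
$|y|\le\ep^{-1/2}$, and $\bar\rho=\rho^\pm+o(1)$ elsewhere. The sums over $i$,
and their derivatives by $t\partial_t$ and $\ep\nabla$, tend uniformly to zero
as $t\to0$. So \eqref{K} holds for any choice of $r_i,v_i$, if $T_N$ is small.

In terms of $w=\ep u$,
\begin{align*}
tE_1&=t\partial_t\rho+\ep\dv(\rho w),\\
t^{3/2}E_2&=(t\partial_t-\tfrac12)w+w\cdot\ep\nabla w-\rho^{-1}\ep^2\cL w
-\kappa\ep^3\nabla\Delta\rho+\ep^3\nabla h(\rho).
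\end{align*}
In the variables $(\ep,\theta,y,\ell)$ we have
$t\partial_t=\frac\ep2\partial_\ep-\frac y2\partial_y+\partial_\ell$ and
$\ep\nabla=n\partial_y+\ep D$. Here $D$ is a first order operator in $\theta$
whose coefficients are smooth in $(\theta,\ep y)$.

For $|y|\ge1$, the pair \eqref{ans} is an exact solution plus terms with
Gaussian decay. So by the mean value theorem, the residual is a sum of terms
each of which contains a factor from $\cG[\ell]$. For $|y|\ge\ep^{-1/2}$ it is
$O(\ep^m)$ for all $m$. For $|y|\le\ep^{-1/2}$ we apply Taylor's formula in
$\ep$, at fixed $(\theta,y,\ell)$, to the other factors. This produces only
polynomial growth in $y$ and $\ell$. Hence
\[
(tE_1,t^{3/2}E_2)=\chi\sum_{i=0}^N\ep^iG_i+O(\ep^{N+1/2}),\qquad
G_i\in\cG[\ell],
\]
and the remainder keeps its size under $\ep\nabla$.

At $\ep=0$ we have $(\bar\rho,\ep\bar u)=(R,Vn)$, so $G_0=0$ by \eqref{prof}.
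For $i\ge1$, $G_i$ is the sum of an element of $\cG[\ell]$, determined by the
correctors of index less than $i$, and of a linear expression in $(r_i,v_i)$.
This expression is $\partial_\ell+\frac i2+\cB$ acting on $(r_i,v_i\cdot n)$,
and $\partial_\ell+\frac i2+\cB_{\rm tan}$ acting on the tangential part of
$v_i$. By Lemma \ref{l:inner} we can make $G_1,\dots,G_N$ vanish in turn, and
\eqref{res} follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:patch}}
For small $t_0>0$, let $(\rho,u)=(\bar\rho+r,\bar u+v)$ be the smooth solution
with $r=v=0$ at $t=t_0$. Then \eqref{lin} holds with $b=\bar\rho$ and
\begin{align*}
f&=-\dv(r\bar u)-v\cdot\nabla\bar\rho-\dv(rv)-E_1(\bar\rho,\bar u),\\
g&=-\bar u\cdot\nabla v-v\cdot\nabla(\bar u+v)
+(\rho^{-1}-\bar\rho^{-1})\cL(\bar u+v)
-\nabla\big(h(\rho)-h(\bar\rho)\big)-E_2(\bar\rho,\bar u).
\end{align*}
Suppose that $t^{-d/4}Y_k\le\ep_0$, with $\ep_0$ small. Then
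$\rho\ge(2K)^{-1}$, and \eqref{sob}, \eqref{res} and \eqref{K} give
\[
t|f|_k+t^{3/2}|g|_{k-1}\le CY_k+C\ep_0Y_{k+1}+C_Nt^{N/2}.
\]
The term with $Y_{k+1}$ comes from $\dv(rv)$ and
$(\rho^{-1}-\bar\rho^{-1})\cL v$. For a small $\ep_0$ depending on $K$, Lemma
\ref{l:en} yields
\[
t\cE'\le C_0\cE+C_Nt^N,
\]
where $C_0$ does not depend on $N$. We fix $N\ge C_0+d+4$. Integrating from
$t_0$, we get
\begin{equation}\label{flat}
Y_k(t)\le C_Nt^{N/2},
\end{equation}
uniformly in $t_0$. This improves the assumption on $Y_k$ for $t\le T$, where
$T$ is small and independent of $t_0$. By Lemma \ref{l:loc} the solution exists
on $[t_0,T]$ and satisfies \eqref{flat} there.

Let $t_0\to0$. The equations bound the time derivatives, so a subsequence
converges on compact subsets of $(0,T]\times\T^d$ to a classical solution
satisfying \eqref{flat}. It is smooth by Lemma \ref{l:loc}. By \eqref{sob},
$|r|+|\nabla r|+|v|\le Ct$. So \eqref{bounds}, \eqref{blow} and the convergence
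of $\rho$ can be read off from \eqref{ans}. In the same way,
\[
\rho u=\rho_0u_0+\chi\,\ep^{-1}(RV)(s/\ep)\,n+o(1)\quad\text{in }L^1(\T^d).
\]
The second term tends weakly to zero as a measure, because $\int RV=0$. Finally,
\eqref{bounds} gives
$\|u\|_{L^2}^2+\|\nabla\rho\|_{L^2}^2\le Ct^{-1/2}$, which is integrable in
time. We can therefore let the initial time tend to zero in the weak
formulation of \eqref{NSK}. \qed

\section{Proof of non-uniqueness}

For small $\gamma$, the waves emitted by the jump survive up to
$\xi\approx\gamma^{-1/2}$. On each side they carry a momentum proportional to
the density of that side and to $\log(1/\gamma)$. The difference between the two
sides is cubic in the amplitude, but the logarithm lets it compete with the
linear term.

In this section $L=\log(1/\gamma)$ and $\ep=L^{-1/2}$. We identify $z=(U,q)(0)$
with $U(0)+iq(0)$, and we parametrize the data by $w\in\R^3$:
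\begin{equation}\label{par}
\sigma_0^{2/3}=1+\ep w_0,\qquad \sqrt\pi\,e^{-i\pi/4}z=\ep(w_1+iw_2).
\end{equation}

\begin{lem}\label{l:asy}
As $\gamma\to0$, uniformly for bounded $w$, the half-line solution of
\eqref{osc} satisfies $\sup|\varrho-1|\le C\ep$ and
\begin{align*}
\varrho_\infty&=1+\ep(w_0+w_2)+o(\ep),\\
\int_0^\infty U&=\ep w_1+\frac5{4\pi}(w_1^2+w_2^2)\,\varrho_\infty+o(\ep).
\end{align*}
\end{lem}

\begin{proof}
We have $a\le|z|\le C\ep$. This and \eqref{F1} give $|\varrho-1|\le C\ep$ and
$|\varrho-\varrho_\infty|\le C\ep/\xi$. Fix $B\ge1$. On $[0,B]$, \eqref{osc}
gives $U+iq=ze^{-i\xi^2/4}+o(\ep)$. Since
$\int_0^\infty e^{-i\xi^2/4}d\xi=\sqrt\pi e^{-i\pi/4}$,
\begin{equation}\label{fres}
\int_0^B(U+iq)=\ep(w_1+iw_2)+O(\ep/B)+o(\ep).
\end{equation}
Here and below, $O(\ep/B)$ is uniform in $B$, while $o(\ep)$ refers to fixed
$B$. As $\varrho'=\varrho^{-1/2}q$, the formula for $\varrho_\infty$ follows by
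letting $\gamma\to0$ and then $B\to\infty$.

The last equation in \eqref{osc} is equivalent to
\[
U=-\Big(\gamma\log\varrho+\frac{2\varrho^{5/2}q}\xi\Big)'
+\frac{5\varrho q^2}\xi-\frac{2\varrho^{5/2}q}{\xi^2}.
\]
Consequently,
\begin{equation}\label{tail}
\int_B^\infty U=5\varrho_\infty\int_B^\infty\frac{q^2}\xi+O(\ep/B)+o(\ep).
\end{equation}
By \eqref{ids} and \eqref{lyap},
\[
\big|a^2-|z|^2\big|\le C\gamma\xi^2|z|^2,\qquad
a^2\le C|z|^2e^{-c\gamma\xi^2}.
\]
We use the first bound for $\xi\le\gamma^{-1/2}$ and the second beyond, and find
\[
\int_B^\infty\frac{a^2}\xi=|z|^2\Big(\frac L2+O(1+\log B)\Big).
\]
Next, $q^2-U^2=(Uq)'/\omega+\gamma Uq/\sigma$. Since
$1/(\xi\omega)=2\sigma^{5/3}/\xi^2$, an integration by parts gives
$\int_B^\infty(q^2-U^2)/\xi=O(\ep^2)$. Hence
\[
\int_B^\infty\frac{q^2}\xi=\frac{L|z|^2}4+o(\ep)
=\frac{w_1^2+w_2^2}{4\pi}+o(\ep).
\]
We insert this in \eqref{tail}, add the real part of \eqref{fres}, and let
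$\gamma\to0$ and then $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nonuniq}]
We apply Lemma \ref{l:asy} to $z$ and to $-z$. In the coordinates \eqref{par},
the map $\ep^{-1}(\Phi_\gamma-(1,1,0))$ converges locally uniformly to
\[
\Psi(w)=\Big(w_0-w_2,\;w_0+w_2,\;2w_1+\frac5{2\pi}(w_1^2+w_2^2)w_2\Big).
\]
The equation $\Psi(w)=(-j,j,0)$ means that $w_0=0$, $w_2=j$ and
\[
\frac{5j}{2\pi}(w_1^2+j^2)+2w_1=0 .
\]
For $0<j^2<2\pi/5$ this quadratic has two simple real roots. They give two
non-degenerate solutions, which we surround by small disjoint balls. For small
$\gamma$, the degree of $\Phi_\gamma$ at $(1-\ep j,1+\ep j,0)$ is $\pm1$ on each
ball. So each ball contains a preimage of this point, and the corresponding
profiles satisfy $\sup|R/\rho_*-1|\le C\ep$. The two degrees have an even sum,
whereas the total degree is odd by Proposition \ref{p:proper}. Hence there is a
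third preimage outside the balls. Finally, by \eqref{blow}, different profiles
give solutions of \eqref{NSK} which differ at all small positive times.
\end{proof}

\section{Appendix}

\subsection{Calculus and degree}
\begin{lem}\label{l:ric}
If $f'\ge c_0+c_1f^2$ on an interval, with $c_0,c_1>0$, then the length of the
interval is at most $\pi/\sqrt{c_0c_1}$.
\end{lem}

\begin{proof}
The derivative of $\arctan(\sqrt{c_1/c_0}\,f)$ is at least $\sqrt{c_0c_1}$.
\end{proof}

The next lemma is a variant of Borsuk's theorem.

\begin{lem}\label{l:deg}
Let $D=(\sigma_1,\sigma_2)\times\{z\in\R^2:|z|<A\}$, and let
$G=(G_e,G_o):\overline D\to\R\times\R^2$ be continuous, with no zero on
$\partial D$. Suppose that $G_e$ is even in $z$, that $G_o$ is odd in $z$, and
that $G_e(\sigma_1,0)G_e(\sigma_2,0)<0$. Then $\deg(G,D,0)$ is odd.
\end{lem}

\begin{proof}
By approximation and symmetrization we may assume that $G$ is a polynomial. We
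replace it by $G+(\beta,Bz)$, where $\beta\in\R$ and the $2\times2$ matrix $B$
are small. For $z\ne0$ this is a submersion in $(\beta,B)$. By Sard's theorem,
for almost every $(\beta,B)$ all zeros with $z\ne0$ are non-degenerate, and they
come in pairs $(\sigma,\pm z)$. On the axis $z=0$ the Jacobian is block
diagonal. For almost every $\beta$ the zeros of $G_e(\cdot,0)+\beta$ are simple,
and their number is odd. For almost every $B$ the matrix $D_zG_o+B$ is
invertible at each of them. So for a suitable choice all zeros are
non-degenerate, and their number is odd.
\end{proof}

\subsection{Smooth solutions}
\begin{lem}\label{l:loc}
Let $k>d/2+4$. Smooth data with positive density generate a unique smooth local
solution of \eqref{NSK}. It can be continued as long as $(\rho,u)$ is bounded in
$H^{k+1}\times H^k$ and $\rho$ is bounded away from zero. Any solution with
these two bounds is smooth after its initial time.
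\end{lem}

\begin{proof}
Consider, for unknowns $(\rho,\phi,u)$, the system
\begin{align*}
\partial_t\rho&=\Delta\rho-(\dv\phi+\rho\dv u+\phi\cdot u),\\
\partial_t\phi&=\Delta\phi-\nabla(\dv\phi+\rho\dv u+\phi\cdot u),\\
\partial_tu&=\rho^{-1}\cL u+\kappa\Delta\phi-u\cdot\nabla u-h'(\rho)\phi .
\end{align*}
The difference $\phi-\nabla\rho$ solves the heat equation. So for data with
$\phi=\nabla\rho$, this system is equivalent to \eqref{NSK}. At a unit
frequency, the eigenvalues of its diffusion matrix are $1$, $\mu/\rho$, and the
two roots of $x^2-(\nu/\rho)x+\kappa\rho$. All have positive real part. This is
therefore a quasilinear second order system, parabolic in the sense of
Petrovskii, whose leading coefficients depend only on $\rho$. For such systems
on the torus, smooth data give a unique smooth local solution, which continues
as long as it is bounded in $C^3$ and uniformly parabolic, and solutions with
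these bounds are smooth for positive times \cite{Am,Ei}. It remains to note that
$H^k\subset C^3$.
\end{proof}

\end{document}
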